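\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pennerconst}{Penner's Construction}
\newtheorem*{conj}{Conjecture (Penner)}
\newtheorem*{mainthm}{Main Theorem (Shin--Strenner)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title{A short proof that Penner's conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin and Strenner proved that a stretch factor from Penner's construction has no Galois conjugate of modulus one, and used this to disprove Penner's conjecture on $S_{g,n}$ for $3g+n\ge5$. We give a simpler proof of their theorem. The obstruction follows from the fact that Hermitian matrices have real eigenvalues. The counterexamples, on all of these surfaces at once, come from four curves and a $2\times2$ matrix.
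\end{abstract}

\section{Introduction}

Write $S_{g,n}$ for the orientable surface with genus $g$ and $n$ punctures. A pseudo-Anosov mapping class of $S_{g,n}$ has a representative that preserves two transverse measured foliations and scales their measures by $\lambda$ and $\lambda^{-1}$, where $\lambda>1$ is its \emph{stretch factor}. Thurston \cite{Thu88} and Penner \cite{Pen88} showed how to build such classes from Dehn twists.

All curves below are essential simple closed curves. We write $T_c$ for the positive Dehn twist about $c$ and $i(\cdot,\cdot)$ for geometric intersection number. A collection of curves \emph{fills} if, in minimal position, it cuts the surface into disks with at most one puncture each. Equivalently, every curve has positive intersection number with some member of the collection.

\begin{pennerconst}
Let $A$ and $B$ be multicurves that together fill a surface. A word in the letters $T_a$ $(a\in A)$ and $T_b^{-1}$ $(b\in B)$ in which every letter occurs represents a pseudo-Anosov mapping class.
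\end{pennerconst}

\begin{conj}
Up to passing to a power, every pseudo-Anosov mapping class is obtained in this way.
\end{conj}

Following \cite{SS15}, a pseudo-Anosov mapping class is \emph{coronal} if some Galois conjugate of its stretch factor has modulus one. The purpose of this note is to reprove the main result of that paper.

\begin{mainthm}
No power of a coronal pseudo-Anosov mapping class arises from Penner's construction. If $3g+n\ge5$, then $S_{g,n}$ carries a coronal pseudo-Anosov mapping class, and so Penner's conjecture fails on $S_{g,n}$.
\end{mainthm}

The proof of the first part in \cite{SS15} is dynamical. It introduces a quadratic height function, shows that Penner's matrices increase the height of every vector they move, and derives a contradiction from the recurrence of a rotation. We know of no other proof in the literature. Ours needs no height function, inequality or limit. One substitution in the eigenvector equation shows that a conjugate $\zeta^2$ of modulus one would make the imaginary number $\zeta-\bar\zeta$ an eigenvalue of a Hermitian matrix.

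For the second part, \cite{SS15} quotes an example on $S_{2,0}$ from Zhirov \cite{Zhi95} and one on $S_{0,5}$ from Lanneau and Thiffeault \cite{LT11}. These are carried to the other surfaces, separately for $g=0$, $g=1$ and $g\ge2$, by lifting to unbranched and branched covers and by puncturing at periodic points. We instead write down an example directly on each surface, so no quoted examples, covers or periodic points are needed.

Besides elementary facts about curves, we use three standard results, each stated where it is needed. They are Penner's formula for his stretch factors, which is also the starting point of \cite{SS15}, Thurston's formula for a product of two multitwists, and the existence of filling pairs of curves.

\paragraph{Earlier work.}
The determinant in Section~\ref{sec:penner} is a version of Howlett's formula for Coxeter elements \cite{How82}. Hironaka \cite{Hir11} adapted that formula to products of Dehn twists of mixed signs, and Hironaka and Liechti \cite{HL16} studied the spectrum for the special words $T_AT_B^{-1}$. Rescaling a matrix on the unit circle to make it Hermitian is familiar from the Levine--Tristram signatures \cite{Lev69,Tri69}. The closest precedent for Section~\ref{sec:coronal} is due to Shin \cite{Shi16}, who obtained Salem stretch factors on closed surfaces from Thurston's construction by raising one twist in a chain of $2g$ curves to a power. We use the same device with four curves. Further coronal examples are due to Pankau \cite{Pan20} and Verberne \cite{Ver23}.

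\section{Proof of the Main Theorem}

\subsection{Stretch factors in Penner's construction}\label{sec:penner}

Fix a word as in Penner's construction, with stretch factor $\lambda$. Let $c_1,\dots,c_r$ be its curves in the order in which the twists are applied, \emph{listed with repetitions}.

\paragraph{Penner's formula.}
Extend $i(\cdot,\cdot)$ bilinearly to the real vector space with basis $A\cup B$, and for $c\in A\cup B$ put
\[
Q_c(\bv)=\bv+i(c,\bv)\,c .
\]
Then $\lambda$ is an eigenvalue of $Q_{c_r}\cdots Q_{c_1}$. See \cite{Pen88} or \cite[Th\'eor\`eme 5.4]{Fat92}; the statement is recalled in \cite[Section 2.3]{Str17}.

\paragraph{The polynomial $P$.}
The $r\times r$ matrix $\big(i(c_j,c_k)\big)$ is symmetric with zero diagonal. Write it as $L+L^T$ with $L$ strictly lower triangular, and set
\[
P(t)=\det\big(tL+L^T-(t-1)I\big)\in\Z[t].
\]

\begin{prop}\label{prop:P}
The stretch factor $\lambda$ is a root of $P$, and no point of the unit circle other than $1$ is a root of $P$.
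\end{prop}

\begin{proof}
Let $\bv$ be an eigenvector for $\lambda$, and apply $Q_{c_1},\dots,Q_{c_r}$ to it in turn. The $j$th step adds a multiple $x_jc_j$ of $c_j$, and the final result is $\lambda\bv$. That is,
\[
x_j=i(c_j,\bv)+\sum_{k<j}i(c_j,c_k)\,x_k
\qquad\text{and}\qquad
(\lambda-1)\bv=\sum_{k=1}^r x_kc_k .
\]
By the second equation, $\bx=(x_1,\dots,x_r)^T$ is nonzero. Multiplying the first equation by $\lambda-1$ and substituting the second gives
\[
(\lambda-1)\bx=(L+L^T)\bx+(\lambda-1)L\bx=(\lambda L+L^T)\bx .
\]
Hence $P(\lambda)=0$.

Now suppose that $P(\zeta^2)=0$ with $|\zeta|=1$. Dividing the matrix in the determinant by $\zeta$ shows that $\zeta-\bar\zeta$ is an eigenvalue of the Hermitian matrix $\zeta L+\bar\zeta L^T$. So $\zeta-\bar\zeta$ is both real and purely imaginary. It is therefore zero, and $\zeta^2=1$.
\end{proof}

\begin{cor}[First part of the Main Theorem]\label{cor:first}
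No power of a coronal pseudo-Anosov mapping class arises from Penner's construction.
\end{cor}

\begin{proof}
Let $f$ have stretch factor $\lambda$, with a Galois conjugate $\mu$ of modulus one. Suppose that $f^m$ or $f^{-m}$ arises from the construction for some $m\ge1$, and let $P$ be the polynomial of the corresponding word. Then $\lambda$ is a root of $P(t^m)\in\Z[t]$, and hence so is $\mu$. Proposition~\ref{prop:P} gives $\mu^m=1$. Thus $\lambda^m=1$ as well, which contradicts $\lambda>1$.
\end{proof}

\subsection{Coronal mapping classes from four curves}\label{sec:coronal}

\paragraph{Thurston's formula.}
Let $A$ and $B$ be multicurves that together fill, with parallel components allowed. Let $T_A$ and $T_B$ be the products of the positive twists about their components. Let $N=\big(i(a,b)\big)_{a\in A,\,b\in B}$, and let $\nu$ be the largest eigenvalue of $NN^T$. If $\nu>4$, then $T_AT_B$ is pseudo-Anosov, and its stretch factor satisfies
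\begin{equation}\label{eq:thurston}
\lambda+\lambda^{-1}=\nu-2 .
\end{equation}
See \cite[Theorem 7]{Thu88} or \cite[Section 14.1]{FM12}, and \cite[Sections 2 and 3]{Shi16} for its use with parallel components.

\paragraph{The curves.}
Recall that a surface of genus $g'$ with $n'$ punctures is filled by some pair of curves whenever $3g'+n'\ge4$ \cite[Proposition 3.5]{FM12}.

\begin{lemma}\label{lem:curves}
If $3g+n\ge5$, then $S_{g,n}$ is filled by two multicurves $\{a_1,a_2\}$ and $\{b_1,b_2\}$ such that
\[
\begin{pmatrix} i(a_1,b_1)&i(a_1,b_2)\\ i(a_2,b_1)&i(a_2,b_2)\end{pmatrix}
=\begin{pmatrix} d&0\\ p&q\end{pmatrix}
\qquad\text{with } d\in\{1,2\} \text{ and } p,q\ge1 .
\]
\end{lemma}

\begin{proof}
Let $a_1$ be a nonseparating curve or, if $g=0$, the boundary of a twice-punctured disk. Removing this curve, or this closed disk, leaves a surface $S'$ homeomorphic to $S_{g-1,n+2}$ or $S_{0,n-1}$. Either way $3g+n$ has dropped by one, so $S'$ is filled by a pair of curves $a_2,b_2$. In particular $q\ge1$.

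Extend $\{a_1,b_2\}$ to a pants decomposition of $S_{g,n}$, and cut along all of its curves except $a_1$. The piece containing $a_1$ is a one-holed torus or a four-holed sphere, where punctures count as holes. It therefore contains a curve $b_1$ with $i(a_1,b_1)\in\{1,2\}$, and this curve is disjoint from $b_2$.

A curve disjoint from $a_1$ is either isotopic to $a_1$, and then meets $b_1$, or is essential in $S'$, and then meets $a_2$ or $b_2$. So the four curves fill. In minimal position their union is therefore connected. Only $b_1$ and $a_2$ can join $a_1\cup b_1$ to $a_2\cup b_2$, and hence $p\ge1$.
\end{proof}

\begin{prop}[Second part of the Main Theorem]\label{prop:second}
Let $3g+n\ge5$, take curves as in Lemma~\ref{lem:curves}, and let $k\ge3p^2+4$ be an integer. Then
\[
f=T_{a_1}T_{a_2}T_{b_1}T_{b_2}^{\,k}
\]
is a coronal pseudo-Anosov mapping class of $S_{g,n}$.
\end{prop}

\begin{proof}
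We have $f=T_AT_B$, where $A=\{a_1,a_2\}$ and $B$ consists of $b_1$ and $k$ parallel copies of $b_2$. The matrix $NN^T$ and its characteristic polynomial are
\[
\begin{pmatrix} d^2&dp\\ dp&p^2+kq^2\end{pmatrix}
\qquad\text{and}\qquad
\chi(t)=(d^2-t)(p^2+kq^2-t)-d^2p^2 .
\]
Since
\[
\chi(d^2-1)=kq^2-(d^2-1)(p^2+1)>0
\qquad\text{and}\qquad
\chi(d^2)=-d^2p^2<0,
\]
there is a root $\nu'$ in the interval $(d^2-1,d^2)\subset(0,4)$. By the trace, the other root satisfies $\nu>p^2+kq^2>4$. So $f$ is pseudo-Anosov, and its stretch factor $\lambda$ satisfies \eqref{eq:thurston}.

As $\nu'$ is not an integer, the monic quadratic $\chi\in\Z[t]$ is irreducible over $\Q$. Hence some embedding $\Q(\lambda)\to\C$ sends $\nu$ to $\nu'$. The image $\mu$ of $\lambda$ satisfies $\mu+\mu^{-1}=\nu'-2\in(-2,2)$, so $|\mu|=1$.
\end{proof}

Together, Corollary~\ref{cor:first} and Proposition~\ref{prop:second} prove the Main Theorem.

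\section{Remarks on the Galois conjugates}

\paragraph{The role of the signs.}
The two parts of the proof differ by a sign. If we write $\lambda=\zeta^2$, then \eqref{eq:thurston} reads $(\zeta+\zeta^{-1})^2=\nu$. The quantity $\zeta+\zeta^{-1}$ is real on the unit circle, so a conjugate of $\nu$ in $(0,4)$ gives a conjugate of $\lambda$ on that circle. In Penner's construction, intersecting curves are twisted in opposite directions, and the quantity that appears is $\zeta-\zeta^{-1}$, which is imaginary there.

\paragraph{The stretch factors of the examples.}
In Proposition~\ref{prop:second}, the field $\Q(\mu)$ is a nonreal quadratic extension of the real quadratic field $\Q(\nu')$. So $\lambda$ is a Salem number of degree four, with conjugates $\lambda^{\pm1}$ and $\mu^{\pm1}$. No smaller degree is possible for a coronal class. Indeed, a conjugate $\mu$ of modulus one is nonreal and is conjugate to $\bar\mu=\mu^{-1}$, which forces $\lambda^{-1}$ to be a fourth conjugate.

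\end{document}
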